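\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,cite,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\title[Well-posedness of the periodic Muskat problem]{On the well-posedness of the periodic Muskat problem: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Escher and Matioc on the local well-posedness of the periodic two-phase Muskat problem near a flat interface, with or without surface tension.
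Once a potential flow carrying the boundary data is subtracted, the linearised problem can be read off, and a single contraction yields the maximal solution.
The proof uses no semigroup theory, no interpolation spaces, and no elliptic theory for variable coefficients.
\end{abstract}

\maketitle

\section{Introduction}
In 1934 Muskat \cite{M} proposed a model for water advancing into an oil-bearing sand.
Two immiscible fluids fill a porous medium, each obeys Darcy's law, and the unknown is the interface between them.
As Saffman and Taylor \cite{ST} found at the linear level, the competition of gravity, viscosity, and capillarity decides whether this interface moves in a stable way.

Solutions were constructed by Newton's method in \cite{Y}, by complex methods in \cite{SCH}, and by energy estimates in \cite{Ambr,CCG}.
Escher and Matioc \cite[Theorem 2.1]{EM} considered a periodic strip with time-dependent boundary data and proved well-posedness in small H\"older spaces near a flat interface.
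They compose several elliptic solution operators, use the theory of diffraction problems to solve for the velocity of the interface, and differentiate the resulting operator term by term.
A generation theorem for Fourier multipliers, interpolation, and the theory of fully nonlinear parabolic equations \cite{DG,L} then give the result.
Large initial data have since been treated, in related settings, by localisation \cite{EMW}, maximal $L_p$-regularity \cite{PS}, singular integrals \cite{Ma}, paradifferential calculus \cite{NP}, and Schauder estimates with frozen coefficients \cite{CHN2}.
These works go further in other directions and need correspondingly more machinery.

We show here that the well-posedness theorem of \cite{EM} follows from three simple observations.
First, the boundary data can be removed by subtracting one function which is harmonic in the whole strip, since this preserves the continuity of the flux across every interface.
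The Rayleigh--Taylor number then appears in the jump condition, and no derivative of a solution operator has to be computed.
Second, up to terms which are small or of lower order, the equation has constant coefficients, and the one estimate we need for it is obtained by integrating a kernel.
Third, this estimate holds in exponentially weighted norms, with a constant independent of the weight and of the time interval.
One contraction therefore solves a truncated equation for all times, and the maximal solution is this global solution, stopped when it leaves a ball.
Beyond basic analysis, we quote only the solvability of the Dirichlet problem for the Laplacian in a flat strip and the boundedness of the Hilbert transform in H\"older spaces.

The closest work in method is that of Nguyen \cite{N}.
For infinitely deep fluids without surface tension, he splits off the flat Dirichlet--Neumann operator and solves Duhamel's formula by a fixed point argument in a critical Besov space.
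Our change of variables is the one used in \cite{EM}, and subtracting a uniform flow goes back to \cite{ST}.
Lemma \ref{L:lin} is a special case of the maximal regularity of Da Prato and Grisvard \cite{DG}.
We prove it by the usual kernel argument for Schauder estimates, of which \cite{CHN1} contains far-reaching nonlocal versions.
Exponential weights are due to Bielecki \cite{B}, truncation is a standard device from invariant manifold theory, and regularity in time is obtained by the scaling argument of Angenent \cite{An}.
What we contribute is the way these tools are combined.

Section \ref{S:2} contains the model and the theorem.
In Section \ref{S:3} we derive an equation for the interface alone, and in Section \ref{S:4} we solve it.

\section{The model and the well-posedness theorem}\label{S:2}
Let $\s:=\R/2\pi\Z$ and $\Gamma_{\pm1}:=\s\times\{\pm1\}$.
The graph $\Gamma(f)$ of a function $f:\s\to(-1,1)$ divides the strip $\s\times(-1,1)$ into an upper part $\Omega_+(f)$ and a lower part $\Omega_-(f)$.
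The fluid in $\Omega_\pm(f)$ has density $\rho_\pm$, viscosity $\mu_\pm>0$, and velocity $-k_\pm\nabla u_\pm$, where $k_\pm:=k/\mu_\pm$ and $k>0$ is the permeability.
With the gravity constant $g$ and the surface tension coefficient $\gamma\geq0$, the problem reads
\begin{equation}\label{eq:S}
\left\{
\begin{array}{rcll}
\Delta u_\pm&=&0&\text{in }\Omega_\pm(f),\\[.5ex]
u_-&=&g_1&\text{on }\Gamma_{-1},\\[.5ex]
\p_yu_+&=&g_2&\text{on }\Gamma_1,\\[.5ex]
u_+-u_-&=&\gamma\kappa(f)+\varpi f&\text{on }\Gamma(f),\\[.5ex]
\p_tf+k_\pm\p_Nu_\pm&=&0&\text{on }\Gamma(f),\\[.5ex]
f(0)&=&f_0.
\end{array}\right.
\end{equation}
Here
\[
\varpi:=g(\rho_+-\rho_-),\qquad \kappa(f):=\frac{f''}{(1+f'^2)^{3/2}},\qquad \p_N:=\p_y-f'\p_x,
\]
and the term $\gamma\kappa(f)$ is absent if $\gamma=0$.
Functions on $\Gamma(f)$ and $\Gamma_{\pm1}$ are regarded as functions of $x\in\s$.

\subsection{The notion of solution}
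Fix $\alpha\in(0,1)$.
We denote by $h^{n+\alpha}$ the closure of $C^\infty(\s)$ in $C^{n+\alpha}(\s)$, and by $h^{n+\alpha}(\Omega)$ the closure of $C^\infty(\overline\Omega)$ in $C^{n+\alpha}(\overline\Omega)$.
The latter space is called $buc^{n+\alpha}(\Omega)$ in \cite{EM}.
On the circle we use the norms
\[
\|f\|_{n+\alpha}:=\sum_{l=0}^n\frac1{l!}\big(\|f^{(l)}\|_\infty+[f^{(l)}]_\alpha\big),
\]
where $[\,\cdot\,]_\alpha$ is the H\"older seminorm. They are submultiplicative and increase with $n$.
Let $d:=1$ if $\gamma=0$ and $d:=3$ if $\gamma>0$, and put
\[
E_0:=h^{1+\alpha},\qquad E_1:=h^{1+d+\alpha}.
\]
Throughout, the boundary data satisfy
\[
b:=(g_1,g_2)\in C([0,\infty),h^{2+\alpha}\times h^{1+\alpha}).
\]
A \emph{classical H\"older solution} on an interval $J=[0,T]$ or $J=[0,T)$ is a triple $(f,u_+,u_-)$ with
\[
f\in C(J,E_1)\cap C^1(J,E_0),\qquad \|f(t)\|_\infty<1,\qquad u_\pm(t)\in h^{2+\alpha}(\Omega_\pm(f(t))),
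\]
which satisfies \eqref{eq:S} pointwise for all $t\in J$.

\begin{thm}[Local well-posedness]\label{T:main}
Let $\gamma\geq0$, $c=(c_1,c_2)\in\R^2$, and
\[
\Theta:=\varpi+c_2\Big(\frac{\mu_-}{\mu_+}-1\Big).
\]
Assume that $\gamma>0$ or $\Theta<0$.
Then there are $r\in(0,1)$ and $\delta\in(0,\infty]$, with $\delta=\infty$ if $\gamma>0$, such that the following holds for $\cO:=\{f\in E_1:\|f\|_{E_1}<r\}$ whenever $\|b(t)-c\|_\infty<\delta$ for all $t\geq0$.
\begin{enumerate}[{\rm(i)}]
\item For each $f_0\in\cO$ there are $T(f_0)\in(0,\infty]$ and a classical H\"older solution $(f(\cdot\,;f_0),u_+,u_-)$ of \eqref{eq:S} on $[0,T(f_0))$ whose interface stays in $\cO$.
Every solution whose interface starts at $f_0$ and stays in $\cO$ is a restriction of it.
If $T(f_0)<\infty$, then $\|f(t;f_0)\|_{E_1}\to r$ as $t\to T(f_0)$.
\item The set $\{(t,f_0):f_0\in\cO,\ 0<t<T(f_0)\}$ is open.
If $b$ is of class $C^j$, $0\leq j\leq\infty$, or real-analytic, then so is the map $(t,f_0)\mapsto f(t;f_0)\in E_1$ on this set.
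\end{enumerate}
In contrast:
\begin{enumerate}[{\rm(i)}]\setcounter{enumi}{2}
\item If $\gamma=0$, $b\equiv c$, and $\Theta>0$, then the linearisation of the problem at $f=0$ is ill-posed in the sense of Hadamard.
\end{enumerate}
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{EM} and the remark following it.
There the data lie in H\"older neighbourhoods of $c_1$ and $c_2$, whereas here they need only be close to $c$ in the supremum norm.
In \cite{EM} the fifth line of \eqref{eq:S} is imposed for $t>0$ only.
Imposing it also at $t=0$ merely fixes $u_\pm(0)$, because equation \eqref{eq:CP} below extends to $t=0$ by continuity.
\end{rem}

\section{The equation for the interface}\label{S:3}
We write $\beta(D)$ for the Fourier multiplier on $\s$ with symbol $\beta(m)$, $m\in\Z$, and $\Lambda:=|D|$.
Quotients such as $m\coth m$ are extended to $m=0$ by continuity.
We quote two classical results.

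\begin{enumerate}
\item[(H)] The Hilbert transform $H$, with symbol $-i\operatorname{sign}m$, is bounded on $C^\alpha(\s)$. This is Privalov's theorem \cite[Chapter III, \S13]{Z}.
\item[(D)] For a strip $\Sigma=\s\times(y_0,y_1)$, the map $v\mapsto(\Delta v,v|_{y_0},v|_{y_1})$ is an isomorphism from $h^{2+\alpha}(\Sigma)$ onto $h^\alpha(\Sigma)\times h^{2+\alpha}\times h^{2+\alpha}$.
This is \cite[Theorem 6.14]{GT} for an annulus, which is conformal to $\Sigma$.
It passes to small H\"older spaces because smooth data give smooth solutions \cite[Theorem 6.19]{GT}.
\end{enumerate}
They have two immediate consequences.
\begin{enumerate}
\item[(H$'$)] Let $\beta(m)=\beta_0|m|+O(e^{-|m|})$ be real and even, with $\beta_0\neq0$.
Then $\beta(D):h^{n+1+\alpha}\to h^{n+\alpha}$ is bounded, and it is an isomorphism if $\beta$ has no zeros.
Indeed, up to convolutions with smooth functions, $\beta(D)$ and $(1/\beta)(D)$ are multiples of $H\p_x$ and $H\p_x^{-1}$, where $\p_x^{-1}$ integrates the mean-free part.
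\item[(D$'$)] If $y_1-y_0\geq1$, then (D) remains true with $\p_yv|_{y_1}\in h^{1+\alpha}$ in place of $v|_{y_1}$.
Indeed, for harmonic $v$ vanishing at $y_0$, the second of these traces is mapped to the first by the multiplier with symbol $m\coth((y_1-y_0)m)$, and (H$'$) applies.
\end{enumerate}

\subsection{Homogeneous boundary data}
We first find the velocity produced by a jump $q$ of the potential.

\begin{lemma}\label{L:D}
There is $r_0\in(0,1/2)$ such that, for $f\in\cU:=\{f\in h^{2+\alpha}:\|f\|_{2+\alpha}<r_0\}$ and $q\in h^{2+\alpha}$, the problem
\begin{equation}\label{eq:T}
\left\{
\begin{array}{ll}
\Delta w_\pm=0&\text{in }\Omega_\pm(f),\\[.5ex]
w_-=0\ \text{ on }\Gamma_{-1},\qquad \p_yw_+=0&\text{on }\Gamma_1,\\[.5ex]
w_+-w_-=q,\qquad k_+\p_Nw_+=k_-\p_Nw_-&\text{on }\Gamma(f)
\end{array}\right.
\end{equation}
has a unique solution $w_\pm\in h^{2+\alpha}(\Omega_\pm(f))$.
The formula $\cD(f)q:=-k_-\p_Nw_-|_{\Gamma(f)}$ defines an analytic map $\cD:\cU\to\cL(h^{2+\alpha},h^{1+\alpha})$.
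Moreover, $\cD(f)1=0$ and $\cD(0)=\sigma(D)$, where
\begin{equation}\label{eq:sigma}
\sigma(m)=\frac{km\tanh m}{\mu_++\mu_-\tanh^2m}=\sigma_0|m|+O(e^{-|m|}),\qquad \sigma_0:=\frac{k}{\mu_++\mu_-}.
\end{equation}
\end{lemma}

\begin{proof}
If $q=0$, Green's formula gives $\sum_\pm k_\pm\int_{\Omega_\pm(f)}|\nabla w_\pm|^2=0$, hence $w_\pm=0$.
This proves uniqueness.
For $q=1$ the solution is $(w_+,w_-)=(1,0)$, so $\cD(f)1=0$.

For existence, put $v_\pm(x,y):=w_\pm(x,y+(1\mp y)f(x))$ on $\Omega_\pm:=\Omega_\pm(0)$.
This substitution replaces $\p_x$ and $\p_y$ by
\[
\p_x-\frac{(1\mp y)f'}{1\mp f}\,\p_y\qquad\text{and}\qquad\frac1{1\mp f}\,\p_y,
\]
and leaves the conditions on $\Gamma_{\pm1}$ unchanged.
Let $X$ be the space of pairs $v=(v_+,v_-)\in h^{2+\alpha}(\Omega_+)\times h^{2+\alpha}(\Omega_-)$ which satisfy these two conditions, and let
\[
Y:=h^\alpha(\Omega_+)\times h^\alpha(\Omega_-)\times h^{2+\alpha}\times h^{1+\alpha}.
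\]
Then \eqref{eq:T} becomes $L(f)v=(0,0,q,0)$, where
\[
L(0)v=\big(\Delta v_+,\ \Delta v_-,\ (v_+-v_-)|_{y=0},\ (k_+\p_yv_+-k_-\p_yv_-)|_{y=0}\big).
\]
The coefficients of $L(f)$ are polynomials in $y,f,f',f''$, and $(1\mp f)^{-1}$, and $f''$ occurs only in the first two components.
So $f\mapsto L(f)\in\cL(X,Y)$ is analytic near $0\in h^{2+\alpha}$.

We claim that $L(0)$ is invertible.
By (D) and (D$'$), the first three components of $L(0)v$ and the trace $\xi:=v_-|_{y=0}\in h^{2+\alpha}$ can be prescribed freely, and they determine $v\in X$.
If these components are $(0,0,q)$, the Fourier coefficients of $v$ are
\[
\hat v_+(m,y)=(\hat\xi(m)+\hat q(m))\frac{\cosh(m(1-y))}{\cosh m},\qquad
\hat v_-(m,y)=\hat\xi(m)\frac{\sinh(m(1+y))}{\sinh m}.
\]
Those of the fourth component are then
\begin{equation}\label{eq:4}
-\beta(m)\hat\xi(m)-k_+m\tanh(m)\,\hat q(m),\qquad \beta(m):=k_+m\tanh m+k_-m\coth m>0.
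\end{equation}
In these coordinates $L(0)$ is therefore triangular, with diagonal $({\rm id},{\rm id},{\rm id},-\beta(D))$, and the claim follows from (H$'$).
When \eqref{eq:4} vanishes, we find
\[
-k_-\p_y\hat v_-(m,0)=\frac{k_+k_-m^2}{\beta(m)}\,\hat q(m)=\sigma(m)\hat q(m).
\]
By the Neumann series, $L(f)^{-1}$ exists and is analytic in $f$ on a small ball $\cU$.
Hence $\cD$ is analytic as well.

It remains to check that $w_\pm(x,y)=v_\pm\big(x,(y-f(x))/(1\mp f(x))\big)$ lies in the small H\"older space.
By the chain rule, the map $v_\pm\mapsto w_\pm$ is bounded in the $C^{2+\alpha}$ norms.
Polynomials in $y$ with coefficients in $C^\infty(\s)$ are dense in $h^{2+\alpha}(\Omega_\pm)$.
They are mapped to polynomials in $y$ with coefficients in $h^{2+\alpha}$, and these belong to $h^{2+\alpha}(\Omega_\pm(f))$.
\end{proof}

\subsection{Removing the boundary data}
For $b=(g_1,g_2)\in h^{2+\alpha}\times h^{1+\alpha}$, statement (D$'$) provides a harmonic function $P_b\in h^{2+\alpha}(\s\times(-1,1))$ with $P_b=k_-g_1$ on $\Gamma_{-1}$ and $\p_yP_b=k_+g_2$ on $\Gamma_1$.
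Explicitly,
\begin{equation}\label{eq:P}
P_b(x,y)=\sum_{m\in\Z}\Big(k_-\hat g_1(m)\frac{\cosh(m(1-y))}{\cosh2m}+k_+\hat g_2(m)\frac{\sinh(m(1+y))}{m\cosh2m}\Big)e^{imx}.
\end{equation}
Insert $y=f(x)$ into this series and into those for $\p_xP_b$ and $\p_yP_b$, allowing complex-valued $f$ with $\|f\|_{2+\alpha}<1/2$.
Since the norm is submultiplicative, the $m$-th terms are holomorphic in $f$ and bounded in $h^{2+\alpha}$ by $C(1+|m|)^4e^{-|m|/2}\|b\|_\infty$.
The series thus converge uniformly, even for $b\in C(\s)^2$, and
\[
\cE(f)b:=\frac{\mu_--\mu_+}{k}\,\cD(f)\big[P_b|_{\Gamma(f)}\big]-\p_NP_b|_{\Gamma(f)}
\]
defines an analytic map $\cE:\cU\to\cL(C(\s)^2,E_0)$.

\begin{prop}\label{P:eq}
Let $f\in C(J,E_1\cap\cU)\cap C^1(J,E_0)$.
Then $f$ is the interface of a classical H\"older solution of \eqref{eq:S} if and only if
\begin{equation}\label{eq:CP}
\p_tf=\Phi(f,b(t)),\qquad f(0)=f_0,
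\end{equation}
where $\Phi:(E_1\cap\cU)\times C(\s)^2\to E_0$ is the analytic map
\begin{equation}\label{eq:Phi}
\Phi(f,b):=-k_+c_2+\cD(f)[\gamma\kappa(f)+\Theta f]+\cE(f)(b-c).
\end{equation}
In this case $f$ determines $u_\pm$.
\end{prop}

\begin{proof}
Fix $t$ and put $w_\pm:=u_\pm-P_b/k_\pm$.
The first five lines of \eqref{eq:S} say exactly that $w_\pm$ solve \eqref{eq:T} with
\[
q=\gamma\kappa(f)+\varpi f+\frac{\mu_--\mu_+}{k}P_b|_{\Gamma(f)},
\]
and that $\p_tf=\cD(f)q-\p_NP_b|_{\Gamma(f)}$.
Now $P_b=P_c+P_{b-c}$ with $P_c=k_-c_1+k_+c_2(1+y)$.
The function $P_c$ contributes $(\Theta-\varpi)f$ and a constant to $q$, and $\p_NP_c=k_+c_2$.
Since $\cD(f)1=0$, we arrive at \eqref{eq:Phi}.
\end{proof}

The bracket in \eqref{eq:Phi} vanishes at $f=0$.
The linearised problem is therefore $\p_t\zeta=A\zeta$, where
\begin{equation}\label{eq:A}
A:=\p_f\Phi(0,c)=\sigma(D)(\Theta-\gamma\Lambda^2).
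\end{equation}
This is the multiplier found in \cite[Lemma 4.1]{EM}.

\section{The proof of Theorem \ref{T:main}}\label{S:4}
We need one linear estimate.
For $T>0$ and $\omega\geq1$ we equip $C([0,T],E_1)$ with the equivalent norm
\[
\|f\|_{T,\omega}:=\max_{0\leq t\leq T}e^{-\omega t}\big(\|f(t)\|_{E_1}+\omega\|f(t)\|_{E_0}\big).
\]

\begin{lemma}\label{L:lin}
Let $a>0$.
For $f_0\in E_1$ and $F\in C([0,T],E_0)$, the problem
\[
\p_tf+a\Lambda^df=F,\qquad f(0)=f_0,
\]
has a unique solution $f=:Sf_0+KF$ in $C([0,T],E_1)\cap C^1([0,T],E_0)$.
There is $M>0$, independent of $T>0$ and $\omega\geq1$, such that $\|Sf_0(t)\|_{E_1}\leq M\|f_0\|_{E_1}$ and
\begin{equation}\label{eq:MR}
\|KF\|_{T,\omega}\leq M\max_{0\leq t\leq T}e^{-\omega t}\|F(t)\|_{E_0}.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness is seen on the Fourier coefficients.
It suffices to prove the estimates when $f_0$ and $F(t)$ are trigonometric polynomials of bounded degree.
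Indeed, such data are dense (take Fej\'er means), and the estimates and the equation give convergence of the solutions in $C([0,T],E_1)\cap C^1([0,T],E_0)$.
For such data
\[
Sf_0(t)=U(t)f_0,\qquad KF(t)=\int_0^tU(s)F(t-s)\,ds,\qquad U(s):=e^{-sa\Lambda^d}.
\]

Let $G$ be the function on $\R$ with Fourier transform $e^{-a|\xi|^d}$, so that
\[
U(s)\varphi(x)=\int_\R G(z)\varphi(x-s^{1/d}z)\,dz.
\]
For $n\geq0$, the function $\xi^ne^{-a|\xi|^d}$ is integrable and its second derivative is a finite measure.
Hence $|G^{(n)}(z)|\leq C_n(1+z^2)^{-1}$.
In particular, the operators $U(s)$ are uniformly bounded on $E_0$ and on $E_1$.
This gives the bound for $S$, and also
\begin{equation}\label{eq:low}
\omega\|KF(t)\|_{E_0}\leq C\omega\int_0^t\|F(s)\|_{E_0}\,ds\leq Ce^{\omega t}F_*,
\end{equation}
where $F_*$ denotes the maximum in \eqref{eq:MR}.

For $n\geq1$ we have $\int_\R G^{(n)}=0$, and therefore
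\[
|\p_x^nU(s)\varphi(x)|=s^{-n/d}\Big|\int_\R G^{(n)}(z)\big(\varphi(x-s^{1/d}z)-\varphi(x)\big)\,dz\Big|\leq Cs^{(\alpha-n)/d}[\varphi]_\alpha.
\]
We take $\varphi=\p_xF(t-s)$, for which $[\varphi]_\alpha\leq e^{\omega t}F_*$.
Given $\eta>0$, we use this bound with $n=d$ for $s<\eta^d$, and with $n=d+1$ and the mean value theorem for $s>\eta^d$.
This yields
\begin{align*}
&|\p_x^{d+1}KF(t)(x+\eta)-\p_x^{d+1}KF(t)(x)|\\
&\qquad\leq Ce^{\omega t}F_*\Big(\int_0^{\eta^d}s^{\alpha/d-1}\,ds+\eta\int_{\eta^d}^\infty s^{(\alpha-1)/d-1}\,ds\Big)\leq Ce^{\omega t}F_*\,\eta^\alpha.
\end{align*}
Since $\|\varphi\|_{E_1}\leq C([\p_x^{d+1}\varphi]_\alpha+\|\varphi\|_\infty)$ for periodic functions, this and \eqref{eq:low} prove \eqref{eq:MR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) Put $a:=\sigma_0\gamma$ if $\gamma>0$, and $a:=-\sigma_0\Theta$ if $\gamma=0$.
The hypothesis says precisely that $a>0$.
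Let $M$ be as in Lemma \ref{L:lin} and $\varepsilon:=1/(4M)$.
We define
\[
B:=A+a\Lambda^d,\qquad R(f):=\cD(f)[\gamma\kappa(f)+\Theta f]-Af.
\]
By \eqref{eq:sigma} and \eqref{eq:A}, we have $B\in\cL(E_0)$ if $\gamma=0$, and $B\in\cL(h^{2+\alpha},E_0)$ if $\gamma>0$.
Moreover, $\p R(0)=0$.
So there are $r\in(0,r_0)$ and $C_0>0$ such that $R$ has Lipschitz constant $\varepsilon/2$ on the closed ball of radius $r$ in $E_1$, and $\cE$ has Lipschitz constant $C_0$ on the closed ball of radius $r$ in $h^{2+\alpha}$.
Let $\pi_1$ and $\pi_2$ be the radial retractions $f\mapsto f\min\{1,r/\|f\|\}$ of $E_1$ and $h^{2+\alpha}$ onto these balls.
Both have Lipschitz constant at most $2$.
The map
\[
\Psi(f,b):=-k_+c_2+Bf+R(\pi_1f)+\cE(\pi_2f)(b-c)
\]
is defined for all $f\in E_1$ and equals $\Phi(f,b)+a\Lambda^df$ for $f\in\cO$.
With $\zeta:=f-\bar f$ it satisfies
\[
\|\Psi(f,b)-\Psi(\bar f,b)\|_{E_0}\leq\varepsilon\|\zeta\|_{E_1}+\|B\zeta\|_{E_0}+2C_0\|b-c\|_\infty\|\zeta\|_{2+\alpha}.
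\]

We claim that, for $b=b(t)$ and $0\leq t\leq T$, the last two terms are bounded by $\varepsilon\|\zeta\|_{E_1}+C_T\|\zeta\|_{E_0}$.
If $\gamma=0$, this holds with the choice $\delta:=\varepsilon/(2C_0)$.
If $\gamma>0$, it holds for all $b$, because $b$ is bounded on $[0,T]$ and $\|\zeta\|_{2+\alpha}\leq\eta\|\zeta\|_{4+\alpha}+C_\eta\|\zeta\|_{1+\alpha}$ for every $\eta>0$.
Choosing $\omega\geq1$ with $2\varepsilon\omega\geq C_T$, we obtain from \eqref{eq:MR} that
\begin{equation}\label{eq:contr}
\|K\Psi(f,b)-K\Psi(\bar f,b)\|_{T,\omega}\leq2\varepsilon M\|f-\bar f\|_{T,\omega}=\tfrac12\|f-\bar f\|_{T,\omega}
\end{equation}
for all $f,\bar f\in C([0,T],E_1)$.
Hence $f\mapsto Sf_0+K\Psi(f,b)$ has exactly one fixed point, for every $T$.
In other words, the problem
\begin{equation}\label{eq:trunc}
\p_tf+a\Lambda^df=\Psi(f,b(t)),\qquad f(0)=f_0,
\end{equation}
has a global solution $f(\cdot\,;f_0)$, which is unique on every interval $[0,T]$.

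Let $T(f_0)\in(0,\infty]$ be the first time at which this solution leaves $\cO$.
For functions with values in $\cO$, problems \eqref{eq:trunc} and \eqref{eq:CP} are the same.
All assertions in (i) now follow from Proposition \ref{P:eq}.

(ii) Fix $f_0\in\cO$ and $T\in(0,T(f_0))$.
For $f\in C([0,T],\cO)$, $\tau\in\R$, $\bar f_0\in\cO$, and $\bar b\in C([0,T],C(\s)^2)$, put
\[
\cF(f,\tau,\bar f_0,\bar b):=S\bar f_0+K\big[\tau\Phi(f,\bar b)+a\Lambda^df\big]\in C([0,T],E_1).
\]
This map is analytic, because $\Phi$ is analytic and continuous paths have compact range.
Its fixed points are the solutions of $\p_tf=\tau\Phi(f,\bar b)$ with $f(0)=\bar f_0$.
For $(\tau,\bar f_0,\bar b)=(1,f_0,b)$ it has the fixed point $f(\cdot\,;f_0)$, and \eqref{eq:contr} shows that $\|\p_f\cF\|\leq1/2$ there.
By the implicit function theorem, nearby parameters have a fixed point $f[\tau,\bar f_0,\bar b]\in C([0,T],\cO)$ which depends analytically on them.

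Now take $\bar b=b(\tau\,\cdot)$.
Then $t\mapsto f[\tau,\bar f_0,\bar b](t/\tau)$ solves \eqref{eq:CP} on $[0,\tau T]$, starts at $\bar f_0$, and stays in $\cO$.
By (i), we have $\tau T<T(\bar f_0)$ and
\[
f(\tau T;\bar f_0)=f[\tau,\bar f_0,b(\tau\,\cdot)](T)
\]
for all $(\tau,\bar f_0)$ near $(1,f_0)$.
The map $\tau\mapsto b(\tau\,\cdot)\in C([0,T],C(\s)^2)$ is of class $C^j$, or real-analytic, whenever $b$ is.
This proves (ii).

(iii) By \eqref{eq:A}, which was derived without any sign condition, the functions
\[
\zeta_m(t,x):=e^{\Theta\sigma(m)t-\sqrt m}\cos(mx),\qquad m\geq1,
\]
solve the linearised problem.
As $m\to\infty$, their initial values tend to zero in every $C^n(\s)$.
Since $\Theta>0$ and $\sigma(m)\sim\sigma_0m$, we have $\|\zeta_m(t)\|_\infty\to\infty$ for each $t>0$.
Thus the solutions do not depend continuously on the initial data.
\end{proof}

\end{document}
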